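# Existence, global attraction and switching of partially unstable attractors in forced integrate-and-fire networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic attractor of a pulse-coupled network can absorb small perturbations at some of its points and be thrown off by them at others. Such partially unstable attractors were found numerically by Zou, Deng, Hu, Aihara and Lai in sinusoidally forced integrate-and-fire networks with delay. We prove three theorems about them, each valid on an open set of parameters. First, partially unstable attractors of period two exist in every globally coupled network of at least three oscillators. Second, on every strongly connected network other than a directed cycle, and for every sufficiently large period, sinusoidal forcing produces a partially unstable attractor whose basin is the whole state space. Third, on every strongly connected aperiodic network, a suitable periodic current realizes any finite list of mixed patterns of stable and unstable points, of a common length, as coexisting attractors. Almost every small perturbation at an unstable point moves the network to the next attractor in the list, while small perturbations at stable points are erased exactly. This gives the robust yet sensitive switching that was left as an open question.

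## 1 Introduction

The long-term behavior of a dissipative system is described by its attractors. In Milnor's definition [1], an attractor must attract a set of positive measure, but it need not be stable. Networks of oscillators coupled by delayed excitatory pulses show how far the two properties can separate. Timme, Wolf and Geisel [2] found in them *unstable attractors*, which are left by almost all nearby trajectories. Their existence was proved for four globally coupled oscillators by Ashwin and Timme [3], and for globally coupled networks of arbitrary size by Broer, Efstathiou and Subramanian [4].

Unstable attractors can lie next to one another's basins [5, 6], so that small inputs switch the network between them. Switching of this kind has been studied as a means of control and computation [7–9]. Its drawback is that small noise causes switching too.

Zou, Deng, Hu, Aihara and Lai [10] added a sinusoidal current and observed *partially unstable attractors*, periodic attractors having both stable and unstable points. They found them by simulation in globally coupled and random networks, and explained the two responses through the observed sequence of events. They raised the questions of other topologies and of controlling a fixed network through its forcing. They also left open how to obtain switching that is robust at stable points and sensitive at unstable ones. We know of no existence proof for these attractors; the theorems in [3–5] concern unforced networks with global coupling.

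Here we prove existence for all globally coupled networks with $N\ge3$ (Theorem 1), and existence with a global basin for all strongly connected networks except directed cycles (Theorem 2). We then realize every pattern of stable and unstable points, together with switching, on every strongly connected aperiodic network (Theorem 3).

Several ingredients are known. Firing caused by a pulse erases perturbations, and a split group of pulses can leave extra charge after a reset [2, 10, 11]. The explicit solution of the forced oscillator is classical [12]. Nishimura and Friedman [13] obtained exact synchrony by letting an extremal firing time spread through an aperiodic graph, for a different response rule. Our contribution is to arrange the forcing so that the same orbit amplifies a splitting at one stage and removes it at another.

Section 2 sets up the model. Section 3 defines the attractors and states the result for period two. Section 4 states the results for general networks. Section 5 proves the theorems by following the events, and Section 6 discusses their scope.

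## 2 Periodically forced networks with delayed pulses

### 2.1 The model

The network is a strongly connected directed graph on $N\ge2$ nodes, without self-links. Node $i$ has $k_i$ incoming links. Between events its voltage obeys

$$\dot V_i=-V_i+J(t),\tag{1}$$

where the common current $J$ is continuous and $T$-periodic. When $V_i\ge1$, oscillator $i$ fires and is reset to $0$. After a delay $\tau$, a spike of $j$ raises $V_i$ by $\varepsilon/k_i$ for each link $j\to i$. Pulses arriving at the same instant are added before the threshold is tested. With $J=I+B\cos\omega t$ this is the model of [10]. We write

$$w=\varepsilon/\max_i k_i,\qquad \eta=e^{-\tau}.$$

A state consists of the phase $t \bmod T$, the voltages $V_i<1$, and a finite list of pulses in transit. The state space is thus a union of finite-dimensional pieces, each carrying Lebesgue measure. Solutions are constructed uniquely in steps of length $\tau$.

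Let $d$ be the greatest common divisor of the cycle lengths of the graph. The network is *aperiodic* if $d=1$. The nodes split into $d$ cyclically ordered classes, and each link leads from one class to the next. There is an integer $E\ge N$ such that the walks of length $E$ ending at any node $i$ start at exactly the nodes of the class $E$ steps before that of $i$ [14]. All $k_i$ equal one only for a directed cycle, in which case $d=N$.

A state is *synchronous* if all oscillators have the same voltage and the same pulse times in transit. It is *class-synchronous* if this holds within each class. Both properties are preserved, because the incoming weights of every node sum to $\varepsilon$.

### 2.2 Evolution between spikes

Let $g$ be the $T$-periodic solution of $g'+g=J$, and put $u_i=V_i-g$. Between events, $\dot u_i=-u_i$. If oscillator $i$ last fired at time $a$, then

$$u_i(t)=-\bigl(g(a)-r\bigr)e^{-(t-a)},\qquad r=\frac{\varepsilon}{k_i}\sum_{t'}e^{t'-a},\tag{2}$$

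where the sum runs over the arrival times $t'\in(a,t]$ of its incoming pulses.

In our constructions spikes come in *rounds*, with one spike per oscillator. The pulses of a round form a *volley*. Some pulses of the previous volley may reach an oscillator after it has fired in the current round. We call their contribution to $r$ its *residual*. A residual is either zero or at least $w$.

### 2.3 Active and passive firing times

As in [10], a spike is *passive* if it is caused at once by a pulse, and *active* otherwise. Put

$$G(t)=g(t)e^t,\qquad \Theta(t)=(1-g(t))e^t,$$

so that $G'=Je^t$ and $\Theta'=(1-J)e^t$. If $u_i=z_ie^{-t}$, an active firing time $a$ satisfies

$$\Theta(a)=z_i.\tag{3}$$

If every oscillator is fired by the first pulse it receives, the times in consecutive rounds obey

$$a_i'=\tau+\min_{j\to i}a_j.\tag{4}$$

After $E$ applications of (4), the times are constant on classes. In one further application no oscillator gets a residual, and the state is class-synchronous.

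## 3 Partially unstable attractors

### 3.1 Points of an attractor under the return map

The return map records the state just after each spike of oscillator 1. A periodic orbit has *period* $M$ if it consists of $M$ such points. A trajectory *converges* to the orbit if its spike times are asymptotically those of the orbit. The orbit is an *attractor* if the states converging to it have positive measure.

Following [10], we test a point by a *kick*, which adds a small vector $\delta\in\mathbb R^N$ to the voltages.

- The point is *stable* if the supremum of the displacements of all later spikes tends to zero with $\delta$. It *erases* small kicks if the kicked trajectory coincides with the orbit from the next return on.
- The point is *unstable* if there is $\mu>0$ such that almost every sufficiently small kick displaces some later spike of oscillator 1 by at least $\mu$.

We measure spike times because, at a reset, an arbitrarily small timing difference appears as a voltage difference of order one. That effect should not count as instability.

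An attractor is *partially unstable* if each of its points is stable or unstable and both kinds occur. Reading its points in order gives a cyclic *word* in the letters $\mathsf S$ and $\mathsf U$.

### 3.2 Attractors of period two

Most of the simulations in [10] concern period two and global coupling.

**Theorem 1.** *For every globally coupled network with $N\ge3$, there is a nonempty open set of parameters $(\varepsilon,\tau,I,B,\omega)$ for which the sinusoidally forced system has a partially unstable attractor of period two. One point erases small kicks. At the other, every small kick whose components are not all equal produces a trajectory that does not converge to the attractor.*

## 4 Typicality and control of partially unstable attractors

### 4.1 Arbitrary coupling structures

**Theorem 2.** *Fix a strongly connected network and $\varepsilon_0\in(0,1/10)$. For every sufficiently large $M$, there is a nonempty open set of parameters $(\varepsilon,\tau,I,B,\omega)$, containing points with $\varepsilon=\varepsilon_0$, on which the following hold.*

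*(a) Every initial state converges to one synchronous orbit of period $M$.*

*(b) Of the $M$ points of this orbit, $M-1$ erase small kicks. The remaining point is unstable, with $\mu=w/3$, unless the network is a directed cycle, in which case it is stable.*

*(c) At least one point remains stable when the forcing phase and the arrival times of the pulses in transit are perturbed along with the voltages.*

Thus neither symmetry nor dense coupling is needed. The theorem covers, for example, every connected undirected graph with at least three nodes. Part (c) shows that the existence of a stable point does not depend on restricting perturbations to voltages.

### 4.2 Arbitrary words and switching

We now allow a general periodic current, still common to all oscillators.

**Theorem 3.** *Fix a strongly connected aperiodic network and words $W_0,\dots,W_{n-1}$ of a common length $M$, each containing both letters. Let $0<\varepsilon<1/10$ and $\tau>\max\{2n,\ln(100/w)\}$. Then there is a periodic current for which the network has distinct attractors $O_0,\dots,O_{n-1}$ of period $M$ with the following properties.*

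*(a) The word of $O_s$ is $W_s$. Its basin contains an open set of states with no pulses in transit.*

*(b) Every stable point erases small kicks.*

*(c) Almost every small kick at any unstable point of $O_s$ leads to $O_{s+1}$, with indices taken modulo $n$.*

*These properties persist under small changes of $\varepsilon$, $\tau$, $T$, and of the waveform of $J$ in the uniform norm. In particular, $J$ can be a trigonometric polynomial.*

Every word permitted by the definition therefore occurs, on every such network.

## 5 Event-based analysis and proofs

### 5.1 Slow sinusoidal forcing

After a shift of time, write

$$g(t)=1+h-\beta\,[1-\cos\omega(t-p)],\qquad \beta(1-\cos\omega p)=h,$$

with $0<\omega p<\pi$. Then $g(0)=g(2p)=1$, $I=1+h-\beta$ and $B=\beta\sqrt{1+\omega^2}$. The numbers $(\varepsilon,\tau,\beta,h,p)$ are coordinates on an open set of parameters. We assume

$$\varepsilon\le\tfrac1{10},\qquad |\beta-\tfrac12|<\eta,\qquad \eta/2\le h<\eta,\qquad \tau/2\le p\le3\tau .$$

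In Sections 5.1–5.3, $\tau$ is large. The symbols $o$, $O$ and $\asymp$ refer to $\tau\to\infty$ with the network and $\varepsilon_0$ fixed, uniformly in the remaining parameters.

We have $\omega\asymp\sqrt\eta/\tau$ and $T\asymp\tau e^{\tau/2}$. For $t=O(\tau)$, Taylor expansion gives

$$g(t)-1=h\bigl[1-(t-p)^2/p^2\bigr]+o(\eta).\tag{5}$$

Put $\sigma=e^{-T/4}$ and $X=[-\sigma,\sigma]$. On $X$, both $g'$ and $J-1$ are positive and of order $\eta/\tau$. The *troughs* are $Q=[p+T/4,\,p+3T/4]$ and its translates by multiples of $T$. On them $g\le1/2+o(1)$.

**Lemma 1.** *(a) On every trajectory, from some time on, $|u_i|\le2$ and no spike occurs in a trough.*

*(b) Suppose that no spike occurs in $Q-T$ and that $|u_i|\le2$ there. Then the next spike of each oscillator is active and lies in $X$.*

*Proof.* (a) A reset puts $u_i=-g>-2$, pulses increase $u_i$, and $|u_i|$ decays otherwise. Also $u_i<1-g<2$. Hence $|u_i|\le2$ eventually.

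Let $C_i(t)=\sum e^{-(t-a)}$, summed over the spikes $a\le t$ of $i$ since the initial time, and let $C=\max_iC_i$. Each spike lowers $u_i$ by at least one and leaves it equal to $-g$. Summing the decayed jumps of $u_i$, we obtain at each spike of $i$

$$1\le C_i(t)\le g(t)+\varepsilon C(t-\tau)+\rho(t).$$

Here $\rho(t)$ accounts for the initial state and tends to zero. Since $C_i$ decreases between spikes, $C$ is bounded and

$$\limsup C\le\frac{1+h}{1-\varepsilon}<\frac65 .$$

In late troughs, therefore, $g+\varepsilon C+\rho<1$, and no spike is possible.

(b) All pulses have arrived within time $\tau$ of the start of the trough. From its end until the next spike,

$$|u_i|\le2e^{\tau-T/2}=o(\sigma\eta/\tau).$$

The function $g$ increases on $[p-T/4,\sigma]$, and $|g(\pm\sigma)-1|\asymp\sigma\eta/\tau$. Each oscillator therefore reaches threshold in $X$, before any new pulse arrives. ∎

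**Lemma 2.** *Let $M\tau\le T/4$. Suppose that any class-synchronous active round in $X$, with no older pulses in transit, is followed by $M-1$ passive rounds and by no other spike until the end of $Q$. Then the map from the times of one active round to those of the next is a contraction of $X^d$. Its fixed point gives a synchronous orbit of period $M$.*

*Proof.* Let class $\nu$ fire at $a_\nu\in X$. Its last passive spike is at $b_\nu=a_{\nu-M+1}+(M-1)\tau$. By (2), (3) and Lemma 1(b), it next fires at $T+a_\nu'$, where $a'_\nu\in X$ and

$$\Theta(a'_\nu)=e^{-T}\bigl[-G(b_\nu)+\varepsilon e^{b_{\nu-1}+\tau}\bigr].$$

This map has Lipschitz constant $O(e^{M\tau-T}\tau/\eta)=o(1)$. It preserves the diagonal of $X^d$, so its fixed point lies there. ∎

### 5.2 Event structure of the period-two attractor

*Proof of Theorem 1.* Take the open set on which $\tau$ is large and each of

$$|\beta-\tfrac12|,\qquad |p-\tau|,\qquad |\varepsilon/\eta-\tfrac12|,\qquad |(\eta-h)/w-\tfrac12|$$

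is less than $\eta$. Here $w=\varepsilon/(N-1)\asymp\eta$.

**Two rounds per period.** Suppose that the oscillators fire at arbitrary times $a_i\in X$, with no older pulses in transit. Until the first pulse arrives,

$$V_i-1\le h-(1-o(1))\eta=-w/2+o(\eta).$$

By (5), equality holds on $X+\tau$ up to $o(\eta)$. Thus $i$ is fired by its first pulse, at $b_i=\tau+\min_{j\ne i}a_j$. Its residual is $o(1)$.

For $b_i<t\le2\tau-1$, we have $u_i\le-(e-o(1))\eta$ and $g-1<\eta$. For $t\ge2\tau-1$, even with the second volley included,

$$u_i(t)\le-(\tfrac12-o(1))\,\eta\, e^{2\tau-t}.$$

Moreover, $g-1=o(\eta)$ on $[2\tau-1,2\tau+1]$, and $g<1$ from then until the end of $Q$. Hence no further spike occurs. Lemma 2, with $d=1$ and $M=2$, gives the orbit.

**The stable point.** A small kick after the active round leaves the volley simultaneous and preserves the strict inequalities above. That volley resets all oscillators at the unperturbed time, so the kick is erased.

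**The unstable point.** Apply a small kick after the passive round. By (3), if its components are not all equal, neither are the next active firing times $a_i$. We show that this property is inherited from period to period. After the second volley, $u_i=z_ie^{-t}$ with

$$z_i=-G(b_i)+w\!\!\sum_{j\ne i,\ a_j+\tau>b_i}\!\!e^{a_j+\tau}+w\sum_{j\ne i}e^{b_j+\tau}.\tag{6}$$

Suppose first that at least two oscillators fire earliest. Let $i$ be one of them and $l$ a later one. All the $b_j$ coincide, $i$ has a residual, and $z_i-z_l=we^{a_l+\tau}>0$.

Suppose instead that $i$ alone fires earliest, and let $l$ be among the next to fire. Then $b_l<b_i$, and $G$ is increasing on $X+\tau$. The first and third terms of (6) are therefore larger for $l$ than for $i$. The middle sum for $l$ runs over all $j\notin\{i,l\}$. It is nonempty because $N\ge3$, and it contains the middle sum for $i$. Thus $l$ has a residual and $z_l>z_i$.

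In both cases the next active times are again unequal. Also, some $z_j$ exceeds its value on the orbit by at least $we^\tau/2$, since the first and third terms vary by only $O(\sigma e^{2\tau})$. By (3), the next active spike of $j$ is early by at least a constant $\mu>0$ that does not depend on the kick. By (4), so are the following passive spikes of all other oscillators. Oscillator 1 is therefore displaced by at least $\mu$ in every later period.

**The basin.** Consider states at a time in $(-\sigma,0)$ with $|V_1|<\sigma$ and $1-w/2<V_j<1-w/4$ for $j\neq1$. Let a single spike of oscillator 1 be in transit, due at $t_1\in(0,\sigma)$. These states form an open set.

Oscillators $2,\dots,N$ fire together at $t_1$. At that time $V_1=O(\sigma)$, so the estimates above apply to oscillator 1 as if it too had been reset. At $t_1+\tau$ every oscillator receives at least one pulse and fires. The state is now that of a synchronous trajectory with its active round at $t_1$, and it converges by Lemma 2. ∎

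### 5.3 Event structure on a general network

*Proof of Theorem 2.* Require each of

$$|\beta-\tfrac12|,\qquad |p-2\tau|,\qquad |\varepsilon-\varepsilon_0|,\qquad |h/\eta-(1-w/2)|\tag{7}$$

to be less than $\eta$. Now $w\asymp1$.

**The orbit.** An oscillator reset at $t-\tau$ without residual, and receiving a whole volley at $t$, is raised to

$$D(t)=g(t)-\eta g(t-\tau)+\varepsilon .$$

On $[0,3\tau]$ we have $D=1+\varepsilon+O(\eta)$. On $[3\tau,p+T/4]$ the function $D$ decreases strictly, since $\sin\omega(t-p)>\eta|\sin\omega(t-\tau-p)|$ there. It crosses $1$ at a time $t_e$ with $\omega t_e\to\arccos(1-2\varepsilon_0)<\pi/2$, and $|D'|\asymp\omega$ near $t_e$.

Along the curve on which the quantities (7) vanish, $t_e/\tau$ is continuous in $\tau$ and tends to infinity. For every large $M$, the additional condition

$$M-\tfrac23<t_e/\tau<M-\tfrac13$$

therefore defines a nonempty open set. On it, $D(m\tau)>1$ for $1\le m<M$ and $D(M\tau)<1$. The margins are at least of order $\omega\tau$, so timing differences of order $\sigma$ do not affect these inequalities.

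Consider a class-synchronous active round in $X$, numbered $0$. No residuals arise. No oscillator fires while waiting for a volley: for $t\le5\tau$ we have $u_i\le-(1-o(1))\eta<-h$, and later $u_i<0$ and $g<1$. Thus rounds $1,\dots,M-1$ are passive, and the next volley fails to cause a spike. After that volley, $0<u_i<\varepsilon$. So $V_i$ decreases until $Q$ begins and stays below one on $Q$.

Lemma 2 gives the orbit. Together with Lemma 1, it shows that every class-synchronous trajectory converges to the orbit. The $M-1$ points preceding passive rounds erase small kicks, as in Section 5.2.

**Amplification.** Now let round 0 have arbitrary times in $X$. As before, nobody fires while waiting for the first volley, and $V_i=1-O(\eta)$ when it arrives. Round 1 therefore obeys (4). The residual $r_i$ is zero if the in-neighbors of $i$ fired together, and lies in $[w,\varepsilon+o(1)]$ otherwise.

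At time $2\tau-y$, with $y$ bounded and before the next pulse, (2) and (5) give

$$(V_i-1)/\eta=1-w/2-(1-r_i)e^y+o(1).$$

For $y\ge1$, the bounds $u_i<-2\eta$ and $g-1<\eta$ exclude a spike. If $r_i=0$, oscillator $i$ waits and is fired by its first pulse, in $X+2\tau$. If $r_i>0$, it fires actively at

$$y=\ln\frac{1-w/2}{1-r_i}+o(1)\in\Bigl(\frac w2,\frac19\Bigr).\tag{8}$$

**Resynchronization.** Put $Y_m=[m\tau-1/9,\,m\tau+\sigma]$, an interval shorter than $1/8$. Round 2 lies in $Y_2$. We claim that rounds $m=3,\dots,E+3$ lie in $Y_m$ and obey (4).

Suppose that round $m-1$ lies in $Y_{m-1}$. No oscillator fires twice there, since after its spike its voltage stays below $1-e^{-1/8}+\varepsilon+o(1)$. Its residual is less than $\varepsilon e^{1/8}<0.114$. Until its next pulse, therefore,

$$u_i\le-(0.886-o(1))e^{-1/8}\eta<-0.78\,\eta .$$

For $t\ge3\tau-1$, equation (5) gives $g-1\le(3/4+o(1))\eta$. For earlier $t$, which occur only when $m=3$, we have $u_i<-2\eta$. In either case there is no active spike. The first pulse finds $V_i=1-O(\eta)$ and fires the oscillator. This proves the claim.

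After round $E+3$ the state is class-synchronous, so it converges to the orbit. By Lemma 1, every trajectory eventually has an active round in a translate of $X$, with no older pulses in transit. This proves (a).

**The remaining point.** Apply a small kick with pairwise distinct components after round $M-1$. By (3), the times in the next active round are distinct. Any node with $k_i\ge2$ then gets a residual, and by (8) it fires in round 2 before $2\tau-w/2$.

Some walk of length $l<N$ leads from this node to node 1. By (4), node 1 fires in round $2+l$ before $(2+l)\tau-w/2$. Its displacement exceeds $w/2-\sigma>w/3$.

On a directed cycle every state is class-synchronous, and the contraction in Lemma 2 makes this point stable. This proves (b).

**Perturbations of the whole state.** Since $D'=O(\omega)$, we have $1<D(m\tau)<1+w/2$ for $M-E\le m<M$. In these rounds each oscillator needs all of its incoming pulses.

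Perturb the whole state slightly at the point preceding round $M-E$. The next $E$ rounds obey (4) with the maximum in place of the minimum. They create no residuals and do not increase the largest spike displacement. At their end the state is class-synchronous, and the contraction in Lemma 2 controls all later spikes. This proves (c). ∎

### 5.4 Event structure of switching

*Proof of Theorem 3.* We keep $g$ close to one, so that a single pulse normally causes a spike. Short dips of $g$ turn selected rounds into active ones. Small bumps of $g$ detect residuals.

**The current.** By assumption $\eta<w/100$. Choose $\Delta>0$, and then a new $\sigma>0$, such that

$$\Delta<\frac w{100},\qquad (E+4)\Delta<\frac1{10},\qquad \sigma<\min\Bigl\{\frac{\Delta}{4M},\frac{\eta}{20}\Bigr\}.$$

Set $T=M\tau+\Delta$. Let $\Delta_s$ be $\Delta$ divided by the number of letters $\mathsf U$ in $W_s$, so that $\Delta_s>4\sigma$. Extend each word periodically, and define *track* $s$ by $c_0^s=-s\tau/n$ and

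$$c^s_m-c^s_{m-1}=\begin{cases}\tau&\text{if letter }m\text{ of }W_s\text{ is }\mathsf S,\\ \tau+\Delta_s&\text{if it is }\mathsf U.\end{cases}$$

Then $c^s_{m+M}=c^s_m+T$. Track $n$ means track $0$ relabelled by $c^n_m=c^0_{m-1}$. Neighboring tracks satisfy $c^s_m-c^{s+1}_m\ge\tau/n-\Delta>2-\Delta$.

On each track, omitting the superscript, define the following intervals.

- The *window* of round $m$ is $X_m=[c_m-\sigma,c_m+\sigma]$.
- A $\mathsf U$ round has the *dip* $[c_{m-1}+\tau-2\sigma,\,c_m+\sigma]$. It contains the *floor* $[c_{m-1}+\tau-\sigma,\,c_m-\sigma]$ and the *ramp* $X_m$.
- If letters $m-2$ and $m-1$ are $\mathsf U$ and $\mathsf S$, round $m$ has the *bump* $X_{m-1}+\tau-\Delta$.

All dips, bumps and $\mathsf S$ windows are disjoint. Choose a $T$-periodic $C^1$ function $g$ satisfying:

- **(G1)** $0<g<1+(1-w/3)\eta$ everywhere, and $g>1+(1-2w/3)\eta$ at the center of each bump.
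- **(G2)** $g<1+\eta/2$ outside the interiors of the bumps, and $g>1-\eta$ outside the interiors of the dips.
- **(G3)** $g<3/4$ on the floors.
- **(G4)** $|g'|<1/(5\sigma)$ on all windows, and $g'>1/(10\sigma)$ on the ramps.

For example, take the baseline value $1$, a value near $0.7$ on the floors, slope near $0.15/\sigma$ on the ramps, and bumps of height $(1-w/2)\eta$, with rounded corners. Put $J=g'+g$.

The conditions are strict inequalities on sets that are compact modulo $T$ and vary continuously with $\tau$ and $T$. Also, $g$ depends continuously in $C^1$ on $J$. Only these conditions are used below, which proves the persistence statement. After a small perturbation, $T$ is the least period of $J$.

**Three firing rules.** In each trajectory below, the spikes of a round and the arrivals of the preceding volley lie in an interval $Y$ of length at most $1/10$, with $u_i<0$ at its start. This is verified round by round. Write $a$ for the time of an oscillator's last spike. Equation (2) gives the following rules.

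**(F1)** *No oscillator fires twice in $Y$. While waiting for the next volley, it can fire only in a bump, and only if $t-a>\tau-1$.*

Indeed, a spike requires $g(a)>1-\varepsilon>0.9$. For the rest of $Y$ we then have $V_i\le1+\eta-0.9e^{-0.1}+\varepsilon<1$. During the wait,

$$u_i\le-(0.9-0.1e^{0.1})e^{-(t-a)}\le-0.78\,e^{-(t-a)}<-0.7\eta .$$

Now apply (G1) and (G2).

**(F2)** *If $g(a)>1-\eta$ and the residual is zero, no bump fires the oscillator while $t-a\le\tau$. If the residual is positive, the oscillator cannot pass the center of a bump without firing when $t-a\ge\tau-2\Delta$.*

In the first case $u_i\le-(1-\eta)\eta$. In the second, $u_i\ge-(1+\eta-w)e^{2\Delta}\eta>-(1-2w/3)\eta$. Both statements follow from (G1).

**(F3)** *At any time in $Y$ outside the interiors of the dips, an oscillator that has received a pulse of the volley has fired in this round.*

Otherwise $V_i\ge1-3\eta+we^{-0.1}>1$.

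**The orbits.** Say that round $m$ is *on track* if all its spikes lie in $X_m$ and all residuals vanish. Suppose that round $m-1$ is on track. Nobody fires before the next volley: bumps of other tracks come too early by (F1), and the track's own bump has no effect by (F2).

If letter $m$ is $\mathsf S$, round $m$ obeys (4), by (F3). If it is $\mathsf U$, the volley arrives on the floor, where $V_i<3/4+\varepsilon$. By (F3), every oscillator then fires actively on the ramp, so round $m$ is on track. The old and new times are related by

$$\Theta(a_i')=-G(a_i)+\frac{\varepsilon}{k_i}\sum_{j\to i}e^{a_j+\tau}.\tag{9}$$

On synchronous states, an $\mathsf S$ round is a translation by $\tau$. In a $\mathsf U$ round $a'\ge a+\tau$, so (G4) gives

$$\Bigl|\frac{da'}{da}\Bigr|\le\frac{\varepsilon+\eta\,(2+1/(5\sigma))}{1/(10\sigma)-1}<\frac12 .$$

Thus $M$ rounds define a contraction from $X_0$ into $X_0+T$. Its fixed point modulo $T$ is the orbit $O_s$, which attracts every synchronous trajectory on track $s$. A small kick at a point preceding an $\mathsf S$ round is erased by the simultaneous volley.

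**A kick is detected.** Apply a small kick $\delta$ at a point preceding a $\mathsf U$ round. It adds $\delta_ie^{a_i}$ to the right side of (9). The map from $\delta$ to the firing times is therefore a local diffeomorphism.

If another $\mathsf U$ round follows, consider the Jacobian of the right side of (9) with respect to the old times, which now lie on a ramp. Its $i$th diagonal entry has modulus greater than $e^{a_i}/(10\sigma)$. The other entries of that row sum to at most $\varepsilon e^{a_i+\tau+2\sigma}$. Since $\sigma<\eta/20$, the matrix is strictly diagonally dominant and hence invertible.

For almost every small $\delta$, the times in the last $\mathsf U$ round of the run are therefore pairwise distinct. An aperiodic network has a node with $k_i\ge2$. This node gets a residual in the following $\mathsf S$ round. The round after that, say $m_0$, has a bump, and by (F2) some oscillator fires in it. Let $t_*$ be the first spike time of round $m_0$. By (F1), $t_*$ lies in the bump.

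**The early spike takes over.** For $0\le l\le E+1$, put

$$Y_l=[\,t_*+l\tau,\ c_{m_0+l}+\sigma\,].$$

These intervals have length at most $(l+2)\Delta+2\sigma<1/10$. They satisfy $X_{m_0-1}+\tau\subset Y_0$ and $Y_{l-1}+\tau\subset Y_l$.

The left end of $Y_l$ precedes any dip of round $m_0+l$, since $\Delta>3\sigma$. For $l\ge1$ it also precedes any bump of that round. Indeed, such a bump requires a $\mathsf U$ among rounds $m_0,\dots,m_0+l-2$, which has delayed the track by $\Delta_s>2\sigma$. Bumps of other tracks again come too early to act. By (F1), no oscillator fires between $Y_{l-1}$ and $Y_l$.

Applying (F3) at the right end of $Y_l$ shows inductively that each oscillator fires exactly once in $Y_l$. Applying it at the left end shows that an oscillator fires at $t_*+l\tau$ whenever one of its in-neighbors fired at $t_*+(l-1)\tau$.

By aperiodicity, all oscillators fire at $t_*+E\tau$. One round later the state is synchronous. Its spikes precede those of $O_s$ by at least $\Delta-2\sigma$, so the kicked point is unstable. The word of $O_s$ is therefore $W_s$, and (b) holds.

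**The next track captures the trajectory.** Write the common spike time in round $m$ as $c_m^{s+1}+y$. Initially $y>1$. As long as the trajectory fires at intervals $\tau$, it stays ahead of the dips of track $s$, because that track advances by at least $\tau$ per round. While $y>\sigma$ it also avoids the dips of track $s+1$. By (F2), no bump affects it.

The next volley arrives at $c_{m+1}^{s+1}+y'$. Here $y'=y$ for an $\mathsf S$ round of track $s+1$, and $y'=y-\Delta_{s+1}$ for a $\mathsf U$ round. If $y'>\sigma$, the volley fires all oscillators by (F3).

Thus $y$ falls by $\Delta$ every $M$ rounds, and eventually $y'\le\sigma$. That volley arrives on a floor or ramp of track $s+1$. By (G3) and (F3), all oscillators fire together on the ramp, without residual. The trajectory is now synchronous and on track $s+1$, so it converges to $O_{s+1}$. This proves (c).

**The basins.** In a $\mathsf U$ round, $O_s$ has no pulses in transit during the nonempty interval $(c_{m-1}+\tau+\sigma,\,c_m-\sigma)$. The argument for (c) applies equally to kicks at these times. Distinctness of the firing times is an open condition, so the basin of $O_{s+1}$ contains a nonempty open set of states with no pulses in transit. This completes (a). ∎

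## 6 Conclusion and discussion

Partially unstable attractors exist on open sets of parameters in the sinusoidally forced model. They occur on every strongly connected network other than a directed cycle, and they can attract every initial state. The two responses that Ashwin and Timme [3] distinguished for unstable attractors both have counterparts here. The kicked trajectory returns after an excursion in Theorem 2, and it fails to converge back in Theorem 1 and in Theorem 3 with $n\ge2$.

Theorem 3 answers the switching question of [10] through the forcing alone. Its proof applies to kicks on any synchronous trajectory on a track, and such a trajectory is reached in finite time after each switch. The network therefore counts, modulo $n$, the sufficiently separated small generic inputs that arrive at unstable points, and ignores those that arrive at stable points.

The results have limits. Theorems 1 and 2 use slow forcing and long delay, with $I\approx B\approx1/2$, so they do not certify the particular orbits simulated in [10]. The displacement $\mu$ in Theorem 1 is independent of the kick but very small. Theorem 3 uses steep, nonsinusoidal currents, and a switch may take many periods. Directed cycles are excluded only for the parameters of Theorem 2. We do not know whether a single sinusoid can realize every word.
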